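\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\mi{\mathcal{I}}
\newcommand\mm{\mathcal{M}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\rk{\operatorname{rk}}
\newcommand\im{\operatorname{im}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SI{\operatorname{SI}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\into{\hookrightarrow}
\newcommand\II{\mathrm{II}_1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Schubert problems in finite factors]{Schubert Problems with
Two Solutions in an Arbitrary Finite Factor}
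\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Schubert problem on a Grassmannian with
intersection number two can be solved in every $\II$ factor, for
arbitrary flags, up to an arbitrarily small excess in dimension. This
is the property $AP_n$ of Collins and Dykema. The proof applies to a
class of ``tame'' problems whose intersection numbers are unbounded.
Intersection number one was treated earlier by Bercovici, Collins,
Dykema, Li and Timotin.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mi=(I^1,\dots,I^s)$ be subsets of $\{1,\dots,n\}$ of cardinality
$r$. Write $I^j=\{i^j_1<\dots<i^j_r\}$, and let $\lambda^j$ be the
partition with parts $\lambda^j_a=n-r+a-i^j_a$. We call $\mi$ a
\emph{Schubert problem} if $\sum_j|\lambda^j|=r(n-r)$. Given $s$ general
complete flags $E^j_\bullet$ in $\C^n$, the number of $r$-dimensional
subspaces $U$ with $\dim(U\cap E^j_{i^j_a})\geq a$ for all $j,a$ is
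then the Littlewood--Richardson number
$$c(\mi)=\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s})^{\SL(r)}.$$

The same problem can be posed in a $\II$ factor $M$ with normalized
trace $\tau$. A \emph{flag} in $M$ is a chain of projections
$e_1\leq\dots\leq e_n=1$ with $\tau(e_i)=i/n$. Given flags
$e^1_\bullet,\dots,e^s_\bullet$ and $\varepsilon\geq0$, an
\emph{$\varepsilon$-solution} of $\mi$ is a projection $p\in M$ with
\begin{equation}\label{solution}
\tau(p)\leq \frac rn+\varepsilon,\qquad
\tau\bigl(p\wedge e^j_{i^j_a}\bigr)\geq\frac an
\quad\text{for all }j,a.
\end{equation}
A \emph{solution} is a $0$-solution. Notice that the flags are not
perturbed, and that the intersections in \eqref{solution} are exact.

Collins and Dykema \cite{CD} raised the question of whether
$c(\mi)>0$ guarantees a solution (their property $P_n$), or at least
$\varepsilon$-solutions for all $\varepsilon>0$ (their property
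$AP_n$). Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT}
constructed a solution for all triples with $c(\mi)=1$, using the
combinatorics of rigid honeycombs, and deduced the Horn inequalities in
every finite factor. For larger intersection numbers we know of no
general result. The problem $I^1=I^2=I^3=\{2,4,6\}$ in $\Gr(3,6)$ has
$c(\mi)=2$ and has property $AP_6$ \cite{CD}. Solving it exactly is
already tied to the invariant subspace problem relative to a factor
\cite{BCDLT}.

In this article we settle the approximate question for $c(\mi)=2$.

\begin{theorem}\label{two}
Suppose that $c(\mi)=2$. Then $\mi$ has an $\varepsilon$-solution for
every $\varepsilon>0$ and all flags in every $\II$ factor.
\end{theorem}

This is a case of a more general statement. For $c(\mi)>0$ put
$$d(\mi)=\dim\Proj\bigoplus_{k\geq0}
(V_{k\lambda^1}\otimes\dots\otimes V_{k\lambda^s})^{\SL(r)},$$
the degree of the stretched Littlewood--Richardson polynomial. Define
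$d_2(\mi)$ in the same way for $\SL(2r)$, with every part of every
$\lambda^j$ repeated twice. We will see that $d_2(\mi)\geq 2d(\mi)$. We
call $\mi$ \emph{tame} if $c(\mi)>0$ and $d_2(\mi)=2d(\mi)$.

\begin{theorem}\label{main}
Let $c(\mi)>0$, and let arbitrary flags in a $\II$ factor be given.
\begin{enumerate}
\item[(a)] If $d(\mi)=0$, then $\mi$ has a solution.
\item[(b)] If $\mi$ is tame, then $\mi$ has an $\varepsilon$-solution
for every $\varepsilon>0$.
\item[(c)] If $d(\mi)\leq1$, then $\mi$ is tame.
\end{enumerate}
\end{theorem}

If $c(\mi)=1$ then $d(\mi)=0$. This is Fulton's conjecture, proved by
Knutson, Tao and Woodward \cite{KTW} and, for any $s$, by Belkale
\cite{Belkale}. So (a) is the theorem of \cite{BCDLT}, for any number of
flags and with a different proof. If $c(\mi)=2$ then $d(\mi)=1$, by
Ikenmeyer \cite{Ikenmeyer} and Sherman \cite{Sherman}. So (b) and (c)
imply Theorem~\ref{two}.

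Tame problems can have any number of solutions. For example, the
$2a$-planes in $\C^{2m}$ that meet four $m$-planes in dimension $a$ form
a problem with $c=\binom ma$, $d=a$ and $d_2=2a$, for $0<a<m$.

In an ultrapower we obtain exact solutions, with no assumption that $M$
embeds in an ultrapower of the hyperfinite factor. The next statement
may be compared with the existence of invariant subspaces in
ultrapowers, due to Fang and Hadwin \cite{FH}.

\begin{corollary}\label{ultra}
Let $M$ be a $\II$ factor and let $c(\mi)>0$.
\begin{enumerate}
\item[(a)] If $\mi$ is tame, it has a solution in $M^\omega$ for all
flags in $M^\omega$.
\item[(b)] There is an integer $L$, depending only on $\mi$, such that
$\mi$ has a solution in $M\otimes M_L(\C)$ for all flags in $M\otimes1$.
\item[(c)] If $M$ is separable and has property $\Gamma$, then $\mi$ has
a solution in $M^\omega$ for all flags in $M$.
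\end{enumerate}
\end{corollary}

We do not settle the question of Collins and Dykema in full. We cannot
remove the $\varepsilon$ from Theorem~\ref{two}, and
Theorem~\ref{main} does not cover, for instance, six codimension one
conditions in $\Gr(2,5)$.

The proof is written for representations of quivers. We join the given
flags to scalar flags by a pencil, solve linear equations at the general
member of the pencil, and pass to a limit. The main point is that a
one-parameter family of representations can be replaced, at a small cost
in dimension, by a single representation, for which the equations are
linear. The model for this is the approximation of regular Kronecker
modules by preprojective ones. A related approximation is used by
Plamondon and Yurikusa \cite{PY}.

\subsection{Conventions}
\begin{itemize}
\item Quivers are finite and have no oriented cycles. An arrow $a$ goes
from $ta$ to $ha$.
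\item ``Almost all $z\in\C$'' means all but countably many.
\item For a vector $v$ we write $\|v\|=\max_i|v_i|$.
\item The subscript $<k$ on a space of polynomials means degree less
than $k$.
\end{itemize}

\section{Some results on factors and quivers}
This section collects the known results that we use.

\subsection{Linear algebra over a factor}\label{spaces}
Let $N$ be a $\II$ factor and $R$ its algebra of affiliated operators.
By a \emph{space over $N$} we mean a finitely generated projective right
$R$-module, and by a subspace a finitely generated submodule. The
following facts go back to Murray and von Neumann (see
\cite[Chapter 8]{Lueck}).
\begin{enumerate}
\item The ring $R$ is von Neumann regular. Hence kernels, images and
cokernels of maps of spaces are spaces, and every subspace has a
complement.
\item Spaces have a real dimension, which is additive in exact sequences
and satisfies $\dim R=1$. Spaces of equal dimension are isomorphic. A
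space of dimension $x$ has subspaces of every dimension in $[0,x]$.
\item The subspaces of $R^n$ form a complete lattice, isomorphic to the
lattice of projections of $M_n(N)$. Under this isomorphism
$\dim=n\tau$. The dimension of the supremum of a directed family is the
supremum of the dimensions.
\end{enumerate}
The rank of a map is the dimension of its image. A square matrix of
full rank is invertible.

For each $L$ we can write $N=M_L(N')$ with $N'$ a $\II$ factor. Spaces
over $N$ and over $N'$ form equivalent categories, and the equivalence
multiplies dimensions by $L$.

\subsection{General representations}\label{general}
Let $Q$ be a quiver, with Euler form
$\langle u,v\rangle=\sum_iu_iv_i-\sum_au_{ta}v_{ha}$. For complex
representations $V$ and $S$, the map
\begin{equation}\label{ringel}
\begin{split}
\bigoplus_i\Hom(V_i,S_i)&\longrightarrow\bigoplus_a\Hom(V_{ta},S_{ha}),\\
(\phi_i)&\longmapsto(S_a\phi_{ta}-\phi_{ha}V_a)
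\end{split}
\end{equation}
has kernel $\Hom(V,S)$ and cokernel $\Ext(V,S)$. The difference of their
dimensions is $\langle\dim V,\dim S\rangle$. If $\Ext(V,S)=0$, then
$\Ext(V',S)=0$ for every subrepresentation $V'\subseteq V$.

Let $\ext(u,v)$ be the least value of $\dim\Ext(V,S)$ for $\dim V=u$ and
$\dim S=v$. It is attained on a dense open set of pairs. Write
$u\into v$ if every complex representation of dimension $v$ has a
subrepresentation of dimension $u$. This relation is transitive. Having
such a subrepresentation is a closed condition, so a general
representation of dimension $v$ has subrepresentations only of the
dimensions $u\into v$.

\begin{theorem}[Schofield \cite{Schofield}]\label{schofield}
We have $u\into v$ if and only if $\ext(u,v-u)=0$. In that case the
subrepresentations of dimension $u$ of a general representation of
dimension $v$ form a variety of dimension $\langle u,v-u\rangle$.
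\end{theorem}

\subsection{Moduli spaces}\label{moduli}
Fix a dimension vector $\gamma$. A complex representation $V$ with
$\langle\dim V,\gamma\rangle=0$ is \emph{semistable} if
$\langle\dim V',\gamma\rangle\geq0$ for all $V'\subseteq V$. It is
\emph{stable} if $V\neq0$ and the inequality is strict for $V'\neq0,V$.
Semistable representations form an abelian category whose simple objects
are the stable ones.

Call $v$ \emph{admissible} if $\langle v,\gamma\rangle=0$ and
$\ext(v,\gamma)=0$. A general representation of admissible dimension is
semistable, by Section~\ref{general}, and sums of admissible vectors are
admissible. Let $\SI(v)_k$ be the space of semi-invariants of weight
$-k\langle\,\cdot\,,\gamma\rangle$ on the representations of dimension
$v$, and put
$$\mm(v)=\Proj\bigoplus_{k\geq0}\SI(v)_k,\qquad d(v)=\dim\mm(v).$$
By King \cite{King}, the points of $\mm(v)$ are the isomorphism classes
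of direct sums of stable representations with total dimension $v$. If
there is a stable representation of dimension $v$, then
$d(v)=1-\langle v,v\rangle$.

\begin{theorem}\label{known}
Let $v$ be admissible.
\begin{enumerate}
\item[(i)] A general representation of dimension $v+\gamma$ has exactly
$\dim\SI(v)_1$ subrepresentations of dimension $v$ \cite{DSW}.
\item[(ii)] If $\dim\SI(v)_1=1$, then $\dim\SI(v)_k=1$ for all $k$
(\cite{KTW,Belkale} for flags and \cite{DW2} for all quivers).
\item[(iii)] If $\dim\SI(v)_1=2$, then $\dim\SI(v)_k=k+1$ for all $k$
\cite{Sherman}.
\end{enumerate}
\end{theorem}

\section{The setting for the proof}
\subsection{Representations over a factor}
A representation $X$ of $Q$ over $N$ consists of spaces $X_i$ over $N$
and $R$-linear maps $X_a:X_{ta}\to X_{ha}$. Its dimension vector is
real.

\begin{definition}
Let $\beta\leq\alpha$ be integral dimension vectors. The pair
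$(\beta,\alpha)$ is \emph{solvable} if every representation of dimension
$\alpha$, over every $\II$ factor, has a subrepresentation of dimension
$\beta$. It is \emph{almost solvable} if every such representation has,
for every $\eta>0$, a subrepresentation $U$ with
$\|\dim U-\beta\|\leq\eta$.
\end{definition}

We will prove the following.

\begin{theorem}\label{quiver}
Let $\beta$ be admissible for $\gamma$, and let $\alpha=\beta+\gamma$.
Then $d(2\beta)\geq2d(\beta)$, and:
\begin{enumerate}
\item[(a)] If $d(\beta)=0$, then $(\beta,\alpha)$ is solvable.
\item[(b)] If $d(2\beta)=2d(\beta)$, then $(\beta,\alpha)$ is almost
solvable.
\item[(c)] If $d(\beta)\leq1$, then $d(2\beta)=2d(\beta)$.
\end{enumerate}
\end{theorem}

\subsection{Formulation of Schubert problems on a quiver}\label{star}
We explain why Theorem~\ref{quiver} implies Theorem~\ref{main}. Let $Q$
have $s$ arms
$$(j,1)\to(j,2)\to\dots\to(j,n),\qquad j=1,\dots,s,$$
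with all the vertices $(j,n)$ identified to one vertex $o$. Put
$$\alpha_{(j,i)}=i,\qquad\beta_{(j,i)}=|I^j\cap\{1,\dots,i\}|,\qquad
\gamma=\alpha-\beta.$$
A general complex representation of dimension $\alpha$ is a general
$s$-tuple of flags in $\C^n$. Its subrepresentations of dimension
$\beta$ are the $c(\mi)$ solutions of $\mi$. So $\beta$ is admissible
when $c(\mi)>0$, by Theorem~\ref{schofield}.

Cauchy's formula identifies $\SI(\beta)_k$, up to duality, with
$(\bigotimes_jV_{k\lambda^j})^{\SL(r)}$ (see \cite{DW1}). Here the
$j$th arm contributes $k$ columns of height $\beta_{(j,i)}$ for each
$i<n$ with $i+1\notin I^j$. Replacing $\beta$ by $2\beta$ doubles these
heights. Hence
$$c(\mi)=\dim\SI(\beta)_1,\qquad d(\mi)=d(\beta),\qquad
d_2(\mi)=d(2\beta).$$

Write $M=M_n(N)$. Flags in $M$ are chains of subspaces
$X_{(j,1)}\subseteq\dots\subseteq X_{(j,n)}=R^n$, and they form a
representation $X$ of dimension $\alpha$ over $N$. Suppose that
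$U\subseteq X$ satisfies $\|\dim U-\beta\|\leq\eta$, with $\eta\geq0$.
For each $j$ and $a$ choose a subspace $Z^j_a\subseteq X_{(j,i^j_a)}$ of
dimension at most $\eta$ with $\dim(U_{(j,i^j_a)}+Z^j_a)\geq a$. The
subspace $U_o+\sum_{j,a}Z^j_a$ has dimension at most $r+(sr+1)\eta$, and
it meets $X_{(j,i^j_a)}$ in dimension at least $a$. The corresponding
projection is an $\varepsilon$-solution for
$\varepsilon=(sr+1)\eta/n$. This gives Theorem~\ref{main}, and
Theorem~\ref{two} then follows from Theorem~\ref{known}(iii).

\subsection{The starting point}
Call an admissible vector $v\neq0$ \emph{minimal} if the only vectors
$u\into v$ with $\langle u,\gamma\rangle=0$ are $0$ and $v$. We will cut
$\beta$ into minimal pieces.

\begin{lemma}\label{additive}
Let $v$ be admissible, $u\into v$ and $\langle u,\gamma\rangle=0$. Then
$u$ and $v-u$ are admissible, and
$$d(v)=d(u)+d(v-u),\qquad d(2v)=d(2u)+d(2v-2u).$$
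\end{lemma}
\begin{proof}
Choose $V$ and $W$ of dimensions $v$ and $\gamma$ with $\Ext(V,W)=0$.
Then also $\Hom(V,W)=0$. Let $V'\subseteq V$ have dimension $u$. We have
$\Ext(V',W)=0$ and $\Hom(V/V',W)=0$. As $\langle v-u,\gamma\rangle=0$, it
follows that $\Ext(V/V',W)=0$. So $u$ and $v-u$ are admissible.

Direct sum defines a morphism $\mm(u)\times\mm(v-u)\to\mm(v)$ with
finite fibers. Every semistable representation of dimension $v$ has a
subrepresentation of dimension $u$, and both this and the quotient are
semistable. So the morphism is surjective, which proves the first
formula. The second follows in the same way, since $2u\into2v$ by
Theorem~\ref{schofield}.
\end{proof}

\begin{lemma}\label{trichotomy}
Let $v$ be minimal.
\begin{enumerate}
\item[(i)] If $d(v)=0$, a general representation $V$ of dimension $v$
satisfies $\Ext(V,V)=0$.
\item[(ii)] If $d(v)\leq1$, then $\ext(v,v)=0$ and $d(2v)=2d(v)$.
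\item[(iii)] If $d(v)\geq2$, then $d(2v)>2d(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A general $V$ of dimension $v$ is stable. Hence $\Hom(V,V)=\C$ and
$d(v)=1-\langle v,v\rangle=\dim\Ext(V,V)$. This proves (i).

If $d(v)=1$, take non-isomorphic stable representations $V$ and $V'$ of
dimension $v$. Then $\Hom(V,V')=0$ and $\langle v,v\rangle=0$, so
$\Ext(V,V')=0$. Thus $\ext(v,v)=0$ whenever $d(v)\leq1$. In that case
$v\into2v$, and Lemma~\ref{additive} completes (ii).

Now let $\langle v,v\rangle\leq-1$. We claim that $2v$ is minimal.
Suppose that $u\into2v$ and $\langle u,\gamma\rangle=0$. Then $u$ is the
dimension of a semistable subrepresentation of $V\oplus V$, so $u$ is
$0$, $v$ or $2v$. But $v\into2v$ would imply $\langle v,v\rangle\geq0$.
This proves the claim, and therefore
$$d(2v)=1-4\langle v,v\rangle>2-2\langle v,v\rangle=2d(v).$$
\end{proof}

\section{Construction of subrepresentations}
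\subsection{Limits of subspaces}
Over a field, a rational curve in a Grassmannian extends across every
point, because the Grassmannian is projective. We need a substitute over
$N$. Let $t$ be a central variable. A \emph{rational family} in $R^m$ is
a family of subspaces $W(z)$ such that
$$W(z)=A(z)\bigl(\ker B(z)\bigr)\quad\text{for almost all }z\in\C,$$
for some matrices $A$ and $B$ over $R[t]$.

\begin{lemma}\label{limit}
For a rational family $W$ in $R^m$, the dimension of $W(z)$ has the same
value $w$ for almost all $z$. One can assign to each rational family a
subspace $\lim W\subseteq R^m$ of dimension $w$, with the following
property. If $W'$ is another rational family, $F$ is a matrix over
$R[t]$, and $F(z)W(z)\subseteq W'(z)$ for almost all $z$, then
$F(0)(\lim W)\subseteq\lim W'$.
\end{lemma}

The proof is given in Appendix~\ref{appendix}. The limit is algebraic,
and no convergence of projections is asserted.

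\subsection{The linear case}
\begin{proposition}\label{linear}
Let $V\subseteq S$ be complex representations with $\Ext(V,S)=0$. Then
$(\dim V,\dim S)$ is solvable.
\end{proposition}
\begin{proof}
Let $X$ be a representation of dimension $\dim S$ over $N$. Identify
$X_i$ with $S_i\otimes_\C R$, and put
$$X_a(t)=(1-t)X_a+t(S_a\otimes1).$$
Let $D(t)$ be the map \eqref{ringel} with $X(t)$ in place of $S$. It is
a matrix over $R[t]$, whose source is the free module
$C=\bigoplus_i\Hom_\C(V_i,X_i)$. The elements of $\ker D(z)$ are the
morphisms $V\otimes R\to X(z)$.

The matrix $D(1)$ is complex, and it is surjective because
$\Ext(V,S)=0$. Add complex rows $\pi$ to it so that
$$G(t)=\begin{pmatrix}D(t)\\ \pi\end{pmatrix}$$
is square and $G(1)$ is invertible. By Lemma~\ref{generic}, $G(z)$ is
invertible for almost all $z$. Let $\iota\in C$ be the inclusion of $V$
in $S$, and let $y=G(1)\iota$. Then
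$$\phi(z)=G(z)^{-1}y$$
lies in $\ker D(z)$, and $\phi(1)=\iota$. The images $W_i(z)$ of the
maps $\phi_i(z):V_i\otimes R\to X_i$ therefore form a subrepresentation
of $X(z)$.

We check that each $W_i$ is a rational family of dimension
$\ell=\dim V_i$. Let $v_1,\dots,v_\ell$ be a basis of $V_i$. On tuples
$(\psi^k,x_k)_{k\leq\ell}$, with $\psi^k\in C$ and $x_k\in R$, define
$$A(\psi,x)=\sum_k\psi^k_i(v_k),\qquad
B(t)(\psi,x)=\bigl(G(t)\psi^k-yx_k\bigr)_{k\leq\ell}.$$
If $G(z)$ is invertible, then $B(z)$ is surjective and
$W_i(z)=A(\ker B(z))$. So for almost all $z$, by Lemma~\ref{generic},
$$\dim W_i(z)=\rk\begin{pmatrix}A\\B(z)\end{pmatrix}-\rk B(z)\geq
\rk\begin{pmatrix}A\\B(1)\end{pmatrix}-\rk B(1)=\ell.$$
The opposite inequality holds because $W_i(z)$ is a quotient of
$R^\ell$.

By Lemma~\ref{limit}, the subspaces $\lim W_i$ form a subrepresentation
of $X(0)=X$ of dimension $\dim V$.
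\end{proof}

\subsection{One-parameter families}
\begin{proposition}\label{family}
Suppose that $\ext(v,v)=0$ and $v\into\alpha$. Then $(v,\alpha)$ is
almost solvable.
\end{proposition}
\begin{proof}
Choose complex representations $V^0,V^1$ of dimension $v$, on the same
vector spaces, and $W$ of dimension $\alpha-v$, such that
$\Ext(V^1,V^0\oplus W)=0$. A general triple will do. Put
$V(z)=(1-z)V^0+zV^1$. The set
$$\Omega=\{(z',z)\in\C^2\mid\Ext(V(z'),V(z)\oplus W)=0\}$$
is Zariski open and contains $(1,0)$.

Let $h_i$ be the length of the longest path starting at the vertex $i$,
and take an integer $L>\max_ih_i$. Define a complex representation $P$
by
$$P_i=\C[t]_{<L-h_i}\otimes\C^{v_i},$$
with the arrow $a$ acting by multiplication by $V_a(t)$. This makes
sense because $V_a(t)$ has degree at most one and $h_{ta}\geq h_{ha}+1$.
For \emph{any} distinct points $z_1,\dots,z_L$, evaluation is an
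injective morphism
\begin{equation}\label{evaluate}
P\longrightarrow V(z_1)\oplus\dots\oplus V(z_L).
\end{equation}

Choose general points $z_1,\dots,z_L,z'_1,\dots,z'_L$. They are distinct,
and all the pairs $(z'_k,z_l)$ lie in $\Omega$. Let
$$S=V(z_1)\oplus\dots\oplus V(z_L)\oplus W^{\oplus L},$$
which has dimension $L\alpha$. By \eqref{evaluate}, $P$ is a
subrepresentation of $S$. It is also a subrepresentation of
$\bigoplus_kV(z'_k)$, and $\Ext(\bigoplus_kV(z'_k),S)=0$. Hence
$\Ext(P,S)=0$, and $(\dim P,L\alpha)$ is solvable by
Proposition~\ref{linear}.

A representation of dimension $\alpha$ over $N=M_L(N')$ is a
representation of dimension $L\alpha$ over $N'$. So it has a
subrepresentation whose dimension over $N$ at the vertex $i$ is
$(1-h_i/L)v_i$. These vectors tend to $v$ as $L\to\infty$.
\end{proof}

\subsection{Successive steps}
\begin{lemma}\label{compose}
If $(v,\alpha)$ and $(u,\alpha-v)$ are solvable, then so is
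$(v+u,\alpha)$. The same holds for almost solvable pairs.
\end{lemma}
\begin{proof}
For solvable pairs, take a subrepresentation $U\subseteq X$ of dimension
$v$, and then the preimage of a subrepresentation of $X/U$ of dimension
$u$.

For almost solvable pairs, take $U\subseteq X$ with
$\|\dim U-v\|\leq\eta$, and put $Y=X/U$. We must first correct the
dimension of $Y$. Choose spaces $Z_i$ of dimension $(\alpha-v)_i$, and
identify direct summands of $Y_i$ and $Z_i$ of dimension
$\min(\dim Y_i,\dim Z_i)$. Projection onto the common summand gives maps
$f_i:Z_i\to Y_i$ and $g_i:Y_i\to Z_i$ with
$$\dim\ker f_i\leq\eta,\qquad\rk(1-f_ig_i)\leq\eta.$$
Make $Z$ a representation by $Z_a=g_{ha}Y_af_{ta}$. It has a
subrepresentation $Z'$ with $\|\dim Z'-u\|\leq\eta$.

Let $K\subseteq Y$ be the subrepresentation generated by the spaces
$\im(1-f_ig_i)$. Then $\|\dim K\|\leq\kappa\eta$, where $\kappa\geq1$ is
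the number of paths in $Q$. Since
$$Y_af_{ta}=f_{ha}Z_a+(1-f_{ha}g_{ha})Y_af_{ta},$$
the spaces $f_i(Z'_i)+K_i$ form a subrepresentation of $Y$. The
dimension of its preimage in $X$ is within $(\kappa+2)\eta$ of $v+u$.
\end{proof}

\subsection{The conclusion of the proof of Theorem~\ref{quiver}}
We may assume that $\beta\neq0$. Among the nonzero vectors
$u\into\beta$ with $\langle u,\gamma\rangle=0$, let $\beta_1$ have the
least sum of entries. It is admissible by Lemma~\ref{additive}, and
minimal by transitivity. The vector $\beta-\beta_1$ is again admissible,
so we can repeat this choice. We obtain
$\beta=\beta_1+\dots+\beta_m$, with every $\beta_k$ minimal and
\begin{equation}\label{chain}
\beta_k\into\beta_k+\dots+\beta_m\into
\alpha_k:=\beta_k+\dots+\beta_m+\gamma.
\end{equation}
Lemma~\ref{additive} also gives
$$d(\beta)=\sum_kd(\beta_k),\qquad d(2\beta)=\sum_kd(2\beta_k).$$
By Lemma~\ref{trichotomy}, $d(2\beta)\geq2d(\beta)$, with equality if
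and only if $d(\beta_k)\leq1$ for all $k$. This proves (c).

If equality holds, then $\ext(\beta_k,\beta_k)=0$ for all $k$. Each pair
$(\beta_k,\alpha_k)$ is then almost solvable, by \eqref{chain} and
Proposition~\ref{family}. Lemma~\ref{compose} gives (b).

If $d(\beta)=0$, take general representations $V$ and $W$ of dimensions
$\beta_k$ and $\alpha_k-\beta_k$. Then $\Ext(V,V\oplus W)=0$, by
Lemma~\ref{trichotomy}(i) and \eqref{chain}. So $(\beta_k,\alpha_k)$ is
solvable by Proposition~\ref{linear}, and Lemma~\ref{compose} gives
(a). \qed

\subsection{Proof of Corollary~\ref{ultra}}
(a) A flag in $M^\omega$ is represented by a sequence of flags in $M$.
Choose a $(1/k)$-solution $p_k$ for the $k$th terms $e^j_\bullet(k)$ of
these sequences, and let $p=(p_k)$. Then $\tau(p)\leq r/n$. The sequence
$(p_k\wedge e^j_i(k))$ represents a projection below $p\wedge e^j_i$, so
$p$ is a solution.

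(b) and (c). We use the notation of Section~\ref{star}. Let $\Pi$ be the
convex hull of the vectors $u\into\alpha$, and let $v$ be a vertex of
$\Pi$. Suppose that a general complex representation of dimension
$\alpha$ had two subrepresentations $U\neq U'$ of dimension $v$. Then
$v$ would be the midpoint of the distinct points $\dim(U\cap U')$ and
$\dim(U+U')$ of $\Pi$, which is impossible. So there is exactly one. By
Theorem~\ref{schofield}, $v$ is admissible for $\alpha-v$, and by
Theorem~\ref{known}(i) and (ii) its moduli space is a point. Thus
$(v,\alpha)$ is solvable by Theorem~\ref{quiver}(a).

Since $\beta$ is a rational point of $\Pi$, we can write
$L\beta=v^1+\dots+v^L$ with vertices $v^k$, repetitions being allowed.
For given flags in $M$ there are therefore projections $p_k\in M$ with
$$n\tau(p_k)=v^k_o,\qquad n\tau(p_k\wedge e^j_i)\geq v^k_{(j,i)}.$$
Let $\widetilde M\supseteq M$ be a $\II$ factor containing projections
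$q_1,\dots,q_L$ of trace $1/L$ that have sum $1$ and commute with $M$.
Then $\tau(q_kx)=\tau(x)/L$ for $x\in M$, by uniqueness of the trace on
$M$. Put $p=\sum_kq_kp_k$. We have $\tau(p)=r/n$ and
$p\wedge e^j_i\geq\sum_kq_k(p_k\wedge e^j_i)$, so $p$ is a solution.

For (b) take $\widetilde M=M\otimes M_L(\C)$. For (c) take
$\widetilde M=M^\omega$; the projections $q_k$ exist because property
$\Gamma$ implies that $M'\cap M^\omega$ is diffuse \cite{Dixmier}. \qed

\appendix
\section{Polynomial matrices over a factor}\label{appendix}
Let $A$ be an $m\times b$ matrix over $R[t]$ of degree at most $e$. Put
$$\rho_k(A)=\dim\bigl(A\cdot R[t]^b_{<k}\bigr).$$
This sequence is subadditive, so
$\rho(A)=\lim\rho_k(A)/k=\inf\rho_k(A)/k$ exists. This extension of a
rank function to a polynomial ring is known (see \cite{Jaikin}). We
include a proof of what we need.

\begin{lemma}\label{generic}
We have $\rk A(z)\leq\rho(A)$ for all $z\in\C$, with equality for almost
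all $z$.
\end{lemma}
\begin{proof}
Modulo $(t-z)^k$, multiplication by $A$ is block triangular, with $k$
diagonal blocks equal to $A(z)$. Hence $\rho_k(A)\geq k\rk A(z)$, which
proves the inequality.

Evaluation at distinct points $z_1,\dots,z_{k+e}$ is injective on
$R[t]^m_{<k+e}$. Hence
$$k\rho(A)\leq\rho_k(A)\leq\sum_{l=1}^{k+e}\rk A(z_l).$$
Letting $k$ grow, we see that for each $\delta>0$ only finitely many $z$
satisfy $\rk A(z)\leq\rho(A)-\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{limit}]
Let $W(z)=A(z)(\ker B(z))$, where $A$ has size $m\times b$ and degree at
most $e$. Let $H$ be the matrix obtained by stacking $A$ on $B$. Then
$\dim W(z)=\rk H(z)-\rk B(z)$. By Lemma~\ref{generic} this equals
$w=\rho(H)-\rho(B)$ for almost all $z$.

Consider the $R[t]$-module
$$\mathcal W=\{x\in R[t]^m\mid x(z)\in W(z)\text{ for almost all }z\},$$
and put $\mathcal W_0=\{x(0)\mid x\in\mathcal W\}$. Note that
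$tx\in\mathcal W$ implies $x\in\mathcal W$. Define $\lim W$ to be the
supremum of the directed family of finitely generated submodules of
$\mathcal W_0$.

Each of these submodules is the image of $J(0)$ for a matrix $J$ with
columns in $\mathcal W$. For almost all $z$ we have
$\rk J(0)\leq\rk J(z)\leq w$. Hence $\dim\lim W\leq w$.

For the opposite inequality, let
$$T_k=\{Ax\mid x\in R[t]^b_{<k},\ Bx=0\}.$$
This is a subspace of $R[t]^m_{<k+e}$ contained in $\mathcal W$, and
$\dim T_k=\rho_k(H)-\rho_k(B)$. Filter it by order of vanishing at
$t=0$. There are $k+e$ graded pieces, and the map
$x\mapsto(t^{-l}x)(0)$ embeds the $l$th piece in $\mathcal W_0$.
Therefore
$$\dim\lim W\geq\frac{\rho_k(H)-\rho_k(B)}{k+e},$$
and the right side tends to $w$.

Finally, if $F(z)W(z)\subseteq W'(z)$ for almost all $z$, then
$F\mathcal W\subseteq\mathcal W'$. So the subspace
$F(0)^{-1}(\lim W')$ contains $\mathcal W_0$, and hence it contains
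$\lim W$.
\end{proof}

\end{document}
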